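\documentclass[12pt]{article}

\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\K}{{\bf K}}
\newcommand{\Kd}{{\bf D}}
\newcommand{\subm}{\prec_{\K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\LA}{L_{\cal A}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\rest}{\mathord\restriction}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\cbar}{\overline{c}}
\newcommand{\dbar}{\overline{d}}
\newcommand{\ebar}{\overline{e}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\bp}{\par\noindent{\bf Proof.}\quad}
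\newcommand{\ep}[1]{\hfill$\Box_{\ref{#1}}$\par\medskip}

\begin{document}

\title{Categoricity in $\aleph_1$ is not absolute\\ for classes with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

It has been known since Section~6 of \cite{Sh88} (see also Chapter~17 of
\cite{Cat}) that the $\aleph_1$-categoricity of an abstract elementary class
(AEC) can depend on the ambient set theory. Shelah gave a sentence of $L(Q)$
that is $\aleph_1$-categorical under $MA+\neg CH$, but has $2^{\aleph_1}$ models
of power $\aleph_1$ if $2^{\aleph_0}<2^{\aleph_1}$. His class fails amalgamation
in $\aleph_0$, and its many models come from that failure. This raises the
question of whether amalgamation restores absoluteness. The natural setting for
the question is that of the analytically presented classes, whose definitions can
be carried from one model of set theory to another. Baldwin and Larson \cite{BL}
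gave a positive answer for those classes in which no countable model has a
perfect set of Galois types. In the remaining case they obtain many
non-isomorphic models only under the hypothesis $2^{\aleph_0}<2^{\aleph_1}$.

Our main theorem, Theorem~\ref{big}, answers the question negatively: There is a
Borel presented AEC with amalgamation and joint embedding in all cardinals, and
with perfectly many Galois types over every countable model, which is categorical
in every infinite cardinal below the pseudo-intersection number $\mathfrak p$.
It has $2^{\aleph_1}$ models of power $\aleph_1$ whenever
$2^{\aleph_0}<2^{\aleph_1}$. The Galois types of this class are just its
quantifier-free types, so the example does not rely on any failure of tameness.

The example has a model of size $2^{\aleph_0}$ and none that is larger. Our
second result, Theorem~\ref{sharp}, shows in ZFC that this cannot be improved: If
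an analytically presented AEC is $\aleph_1$-categorical and has a model of size
$(2^{\aleph_0})^+$, then its model of size $\aleph_1$ realizes only countably
many first order types over each countable set. For the atomic models of a first
order theory this is due to Baldwin, Laskowski and Shelah \cite{BLS24}, and we
use their notions of constrained type and limit type as well as the outline of
their argument. The new ingredient is a forcing whose generic model belongs to an
arbitrary analytically presented class. We do not know whether `first order types'
can be replaced by `Galois types' in Theorem~\ref{sharp} when the two notions
differ. The example is not the class of models of a sentence of
$L_{\omega_1,\omega}$, and we make no claim about absoluteness for that logic.

Section~\ref{s:class} defines the example and states both theorems.
Section~\ref{s:transfer} sets up a method for passing from a forcing extension
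back to the ground model. Section~\ref{s:forcing} describes the two forcings that
we need, and Section~\ref{s:proofs} assembles the proofs.

\section{A class of dual pairs}\label{s:class}

We use the standard terminology for an AEC $(\K,\subm)$, as in \cite{Cat}. In
particular, suppose $\K$ has amalgamation, $M\subm N_i$ and $a_i\in N_i$ for
$i=0,1$. Then $a_0$ and $a_1$ have the same {\em Galois type} over $M$ if some
amalgam of $N_0$ and $N_1$ over $M$ identifies them. The class is {\em Galois
$\omega$-stable} if there are only countably many Galois types over each
countable model. The following definition is from \cite{BL}.

\begin{Definition}\label{analytic}
An AEC $\K$ is {\em analytically presented} if its vocabulary and its
L\"owenheim-Skolem number are countable, the set of members of $\K$ whose
universe is contained in $\omega$ is analytic, and the relation $\subm$ on this
set is analytic. It is {\em Borel presented} if both are Borel.
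\end{Definition}

These are exactly the classes known as $PC\Gamma(\aleph_0,\aleph_0)$ or
$\aleph_0$-presented; see \cite{BL}. Such a class is determined by its countable
members. The AEC axioms for countable models are $\Pi^1_2$ in a code for the
class. So, by Shoenfield's theorem, the same code defines an AEC in every forcing
extension, and we denote it by the same letter.

In what follows, all vector spaces are over the field with two elements.

\begin{Definition}\label{dualpair}
A {\em dual pair} $M$ consists of disjoint vector spaces $P^M$ and $Q^M$, with
$P^M$ countably infinite, and a bilinear form
$\langle\ ,\ \rangle:P^M\times Q^M\to\{0,1\}$ such that no non-zero vector of
either space is orthogonal to the whole of the other. We regard $M$ as a
structure with two unary predicates, a ternary relation for addition, and a
binary relation for the form. Let $\Kd$ be the class of dual pairs. Put
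$M\prec_{\Kd}N$ if $M$ is a substructure of $N$ and $P^M=P^N$.
\end{Definition}

Thus $\Kd$ is the class of models of a sentence of $L(Q)$. For a countably
infinite space $P$, let $P^*$ be the space of all linear functionals on $P$. With
the topology of pointwise convergence, $P^*$ is a Cantor space. A subspace
$Q\subseteq P^*$ separates the points of $P$ if and only if it maps onto $E^*$
for every finite subspace $E\subseteq P$, that is, if and only if it is dense.
So, up to isomorphism, the dual pairs are the structures $(P,Q)$ with $Q$ a dense
subspace of $P^*$. For $M\in\Kd$ and $P=P^M$, let $j_M:M\to(P,P^*)$ be the
embedding that fixes $P$ and sends $q\in Q^M$ to $\langle\,\cdot\,,q\rangle$.

\begin{Lemma}\label{basic}
$\Kd$ is a Borel presented AEC with amalgamation and joint embedding. It has a
model of power $\lambda$ exactly when $\aleph_0\le\lambda\le2^{\aleph_0}$. Two
elements have the same Galois type over $M$ if and only if they have the same
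quantifier-free type over $M$. There is a perfect set of Galois types over each
countable model.
\end{Lemma}

\bp The axioms of an AEC concerning the ordering, coherence, and chains are
immediate, as all the models in a chain have the same $P$. Given $A\subseteq N$,
choose for each non-zero $v\in P^N$ some $q_v\in Q^N$ with
$\langle v,q_v\rangle=1$. Then $P^N$, together with the span of $A\cap Q^N$ and
the $q_v$, is a strong submodel of size $|A|+\aleph_0$ containing $A$. Both
membership in $\Kd$ and the relation $\prec_{\Kd}$ are arithmetic on countable
structures. The statement about cardinalities holds because $P^*$ has dimension
$2^{\aleph_0}$ and has a countable dense subspace.

If $M\prec_{\Kd}N$, then $j_N$ is a strong embedding that extends $j_M$. Hence
$(P^M,(P^M)^*)$ is an amalgam of any two extensions of $M$. Any two countably
infinite vector spaces are isomorphic, so joint embedding follows as well.

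Suppose $M\prec_{\Kd}N_i$ and $a_i\in N_i$ for $i=0,1$. If $a_0$ and $a_1$ have
the same Galois type over $M$, then they have the same quantifier-free type over
$M$. If they have the same quantifier-free type, then
$j_{N_0}(a_0)=j_{N_1}(a_1)$, so the amalgam above identifies them. Finally, if
$M$ is countable, then $(P^M)^*\setminus j_M[Q^M]$ contains a perfect set, and
its members give distinct types over $M$. \ep{basic}

The next lemma supplies the bases from which isomorphisms will be built.

\begin{Lemma}\label{bases}
Let $Q$ be a dense subspace of $P^*$ of cardinality $\lambda$. Put
$\Lambda=\lambda$ if $\lambda$ is uncountable, and $\Lambda=\{0\}$ otherwise.
Then $Q$ has a basis which is a disjoint union $\bigcup_{\xi\in\Lambda}B_\xi$ of
countable sets, each of them dense in $P^*$.
\end{Lemma}

\bp Let $\{U_n:n\in\omega\}$ be a base of non-empty open sets for $P^*$. Choose a
countable dense subspace $D\subseteq Q$, with $D=Q$ if $Q$ is countable, and
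enumerate it as $\{d_n:n\in\omega\}$. We build a basis $B_0$ of $D$ in $\omega$
steps. At step $n$, first add $d_n$ unless it is already in the span. Then add a
member of $D\cap U_n$ that is outside the span. This is possible because the span
is finite and $D\cap U_n$ is infinite.

If $\lambda$ is uncountable, extend $B_0$ to a basis of $Q$ by vectors
$e_{\xi,n}$, where $0<\xi<\lambda$ and $n\in\omega$. As $D$ is dense, there is
$d_{\xi,n}\in D$ with $e_{\xi,n}+d_{\xi,n}\in U_n$. Let
$B_\xi=\{e_{\xi,n}+d_{\xi,n}:n\in\omega\}$. \ep{bases}

\begin{Lemma}\label{many}
Suppose $\aleph_0<\lambda\le2^{\aleph_0}$.
\begin{enumerate}
\item If $2^{\aleph_0}<2^\lambda$, then $\Kd$ has $2^\lambda$ non-isomorphic
models of power $\lambda$.
\item If there is a non-meager set of reals of size $\lambda$, then $\Kd$ is not
$\lambda$-categorical.
\end{enumerate}
\end{Lemma}

\bp Fix $P$ and a countable dense subspace $D\subseteq P^*$. An isomorphism from
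$(P,Q)$ to $(P,Q')$ is determined by its restriction to $P$. That restriction
induces a homeomorphism of $P^*$ carrying $Q$ onto $Q'$.

(1) Take $\lambda$ vectors that are independent over $D$. Together with $D$, the
subsets of size $\lambda$ of this set span $2^\lambda$ distinct dense subspaces
of power $\lambda$. Since $P$ has $2^{\aleph_0}$ automorphisms, at most
$2^{\aleph_0}$ of these subspaces lie in any one isomorphism class.

(2) The span of $D$ and a non-meager set of size $\lambda$ is a non-meager dense
subspace of power $\lambda$. On the other hand, fix a basis
$\{v_n:n\in\omega\}$ of $P$, and let $C$ consist of the functionals that vanish
on every $v_{2n}$. Then $C$ is nowhere dense and has size $2^{\aleph_0}$. So
$D+C$ is meager, and it contains a dense subspace of power $\lambda$. \ep{many}

We can now state our two results.

\begin{Theorem}\label{big}
The class $\Kd$ is a Borel presented AEC with amalgamation and joint embedding
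that is not Galois $\omega$-stable. It is categorical in every infinite
$\lambda<\mathfrak p$, and it has $2^{\aleph_1}$ models of power $\aleph_1$ if
$2^{\aleph_0}<2^{\aleph_1}$. Hence $\aleph_1$-categoricity is not absolute for
analytically presented classes with amalgamation.
\end{Theorem}

\begin{Theorem}\label{sharp}
Let $\K$ be an analytically presented AEC that is $\aleph_1$-categorical and has
a model of size $(2^{\aleph_0})^+$. Then the model of size $\aleph_1$ realizes
only countably many first order types over each of its countable subsets. The
cardinal $(2^{\aleph_0})^+$ cannot, in ZFC, be replaced by $2^{\aleph_0}$, even
for classes with amalgamation.
\end{Theorem}

\section{A technique for controlling types in power $\aleph_1$}\label{s:transfer}

Throughout this section and Section~\ref{s:chain}, $\K$ is a fixed analytically
presented, $\aleph_1$-categorical AEC. We do not assume amalgamation. Our goal
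here is Theorem~\ref{transfer}, which allows a certain kind of model in
$\aleph_1$ to be found by forcing.

\subsection{Constrained types and limit types}

The following fact combines theorems of Keisler \cite{Keislerbook} and Shelah
\cite{Sh88}. For expositions, see Chapters 5 and 6 of \cite{Cat} and, for
analytically presented classes, \cite{BLrS}.

\begin{Fact}\label{small}
If an analytically presented AEC has at least one, but fewer than
$2^{\aleph_1}$, models of power $\aleph_1$, then one of them realizes only
countably many $L_{\omega_1,\omega}$-types over the empty set.
\end{Fact}

So the model of $\K$ of power $\aleph_1$ satisfies a Scott sentence $\phi$. Fix a
countable fragment $\LA$ that contains first order logic, the sentence $\phi$,
and a formula defining each orbit of finite tuples in the countable model of
$\phi$. Then any finite map between countable models of $\phi$ that preserves
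$\LA$-types extends to an isomorphism.

\begin{Notation}
From now on, `type' means $\LA$-type in finitely many variables. We write
$M\le N$ if $M\subm N$ and $M$ is an $\LA$-elementary substructure of $N$.
\end{Notation}

The relation $\le$ is transitive and coherent, and it respects unions of chains.
By alternating the two L\"owenheim-Skolem theorems $\omega$ times, every subset
$A$ of a model $N\in\K$ lies in some $M\le N$ of size at most $|A|+\aleph_0$. The
next two notions are taken from \cite{BLS24}.

\begin{Definition}
Let $N$ be a structure, let $A\subseteq N$, and let $p(\xbar)$ be a set of
$\LA$-formulas with parameters from $A$.
\begin{enumerate}
\item $p$ {\em splits over} a finite tuple $\abar$ from $N$ if there are $\cbar$
and $\cbar'$ from $A$ and a formula $\psi$ such that
$\tp(\cbar/\abar)=\tp(\cbar'/\abar)$, $\psi(\xbar,\cbar)\in p$, and
$\psi(\xbar,\cbar')\notin p$. We call $p$ {\em constrained} if there is a finite
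tuple from $A$ over which it does not split.
\item When $A=N$, we call $p$ a {\em limit type} over $N$ if, for every countable
$B\subseteq N$, there is $\bbar$ from $N$ with $p\rest B=\tp(\bbar/B)$.
\end{enumerate}
\end{Definition}

\subsection{Returning to the ground model}

We use two classical results. The first is from \cite{BMR}. The second follows
from the completeness theorem for $L_{\omega_1,\omega}(Q)$ in \cite{KeislerQ}.

\begin{Fact}\label{tools}
\begin{enumerate}
\item If $S$ is a tree with no uncountable chain, then some c.c.c.\ forcing adds
a function $g:S\to\omega$ that is injective on every chain.
\item If a sentence of $L_{\omega_1,\omega}(Q)$ from $V$ has a model in a forcing
extension of $V$, then it has a model in $V$. Here $Q$ is always read as `there
are uncountably many'.
\end{enumerate}
\end{Fact}

Using these facts together to control the branches of a tree is a device of
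Shelah \cite{Sh73}. The way we deal with the existing branches is due to
Baumgartner \cite{BaumPFA}.

\begin{Theorem}\label{transfer}
Suppose that in some forcing extension there is a $\le$-increasing chain
$\langle N_\alpha:\alpha<\omega_1\rangle$ of countable models of $\phi$ from
$\K$, whose union $N$ is uncountable, such that every limit type over $N$ is
constrained. Then, in $V$, every limit type over the model of $\K$ of power
$\aleph_1$ is constrained.
\end{Theorem}

\bp We begin in the forcing extension. Let $T$ be the set of all pairs
$(\alpha,\tp(\bbar/N_\alpha))$ with $\bbar$ from $N$. Put $(\alpha,p)<(\beta,q)$
if $\alpha<\beta$ and $p=q\rest N_\alpha$. Then $T$ is a tree of size $\aleph_1$,
and its uncountable branches correspond to the limit types over $N$.

Suppose a limit type $p$ does not split over a tuple $\abar$ from $N_\alpha$.
Every type over $\abar$ that is realized in $N$ is realized in $N_\alpha$. So $p$
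is determined by $\abar$ and the node $(\alpha,p\rest N_\alpha)$. It follows that
$T$ has at most $\aleph_1$ uncountable branches. List them without repetition as
$\langle C_\xi:\xi<\kappa\rangle$, where $\kappa\le\omega_1$.

Choose $t_\xi\in C_\xi$ lying on no earlier $C_\eta$, and put
$C'_\xi=\{t\in C_\xi:t\ge t_\xi\}$. These tails are pairwise disjoint. Let
$t^*=t_\xi$ if $t\in C'_\xi$, and let $t^*=t$ if $t$ lies in no tail. The tree
$S=\{t^*:t\in T\}$ has no uncountable chain, since it meets each $C_\xi$ in a
countable set. Pass to a c.c.c.\ extension containing a function $g:S\to\omega$
as in Fact~\ref{tools}(1), and put $f(t)=g(t^*)$.

If $s<t$ and $f(s)=f(t)$, then $s^*$ and $t^*$ are comparable, and hence equal.
So $s$ and $t$ lie in the same tail $C'_\xi$. Since the limit type given by
$C_\xi$ is constrained, we conclude:
\begin{quote}
$(*)$\quad For each $s\in T$ there is $\abar$ from $N$ such that, whenever
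$(\beta,q)>s$ and $f(\beta,q)=f(s)$, the type $q$ does not split over $\abar$.
\end{quote}

Now let $\sigma$ be a sentence of $L_{\omega_1,\omega}(Q)$, in a larger
vocabulary, that describes a structure $N$, a linear order $I$, a family
$\langle N_i:i\in I\rangle$, and natural numbers $f(i,\bbar)$, for $i\in I$ and
$\bbar$ from $N$, such that:
\begin{enumerate}[(i)]
\item $N$ and $I$ are uncountable, and every proper initial segment of $I$ is
countable;
\item the $N_i$ are countably infinite substructures of $N$ with union $N$, and
$N_i\subm N_j$ whenever $i<j$;
\item for all $i$ and $\bbar$ there is $\abar$ such that, whenever $j>i$,
$\tp(\bbar'/N_i)=\tp(\bbar/N_i)$, and $f(j,\bbar')=f(i,\bbar)$, the type
$\tp(\bbar'/N_j)$ does not split over $\abar$.
\end{enumerate}
Clause (iii) is expressible because $\LA$ is countable. Clause (ii) is
expressible because $\subm$ is analytic: extra function symbols give, for each
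$i<j$, an enumeration of $N_j$ and a real witnessing $N_i\subm N_j$. The sentence
$\sigma$ belongs to $V$. By $(*)$, it has a model in a forcing extension, with
$I=\omega_1$ and $f(\alpha,\bbar)=f(\alpha,\tp(\bbar/N_\alpha))$. By
Fact~\ref{tools}(2), it has a model in $V$.

We now work with such a model in $V$. By (i) and (ii), $N$ is the union of a
$\subm$-chain and has power $\aleph_1$. So it is the unique model of $\K$ of that
power. Let $p$ be a limit type over $N$, and for each $i\in I$ choose $\bbar_i$
realizing $p\rest N_i$. The number $f(i,\bbar_i)$ is constant on an uncountable
set $J\subseteq I$, and $J$ is cofinal by (i). Fix $i\in J$, and let $\abar$ be
given by (iii) for $i$ and $\bbar_i$. For every $j>i$ in $J$, the type
$p\rest N_j$ does not split over $\abar$. Hence $p$ does not split over $\abar$.
\ep{transfer}

\section{Two forcings}\label{s:forcing}

The first forcing of this section is used for Theorem~\ref{big}, and the second
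for Theorem~\ref{sharp}. In both, $r'\le r$ means that $r'$ extends $r$.

\subsection{Forcing an isomorphism of dual pairs}\label{s:iso}

Mackey \cite{Mackey} proved that dual pairs of countable dimension are unique.
For larger dimensions we match up countable dense pieces of two bases. This way
of restricting finite approximations goes back to Baumgartner \cite{Baum}, and
versions of it appear in \cite{Sh88} and \cite{SW}.

Fix dual pairs $(P_0,Q_0)$ and $(P_1,Q_1)$ of the same cardinality $\lambda$. For
$i=0,1$, let $B^i=\bigcup_{\xi\in\Lambda}B^i_\xi$ be a basis of $Q_i$ as in
Lemma~\ref{bases}.

\begin{Definition}
A condition in $\PP$ is a pair $(f,g)$ such that:
\begin{enumerate}
\item $f$ is a linear isomorphism from a finite subspace of $P_0$ onto a finite
subspace of $P_1$;
\item $g$ is a finite partial injection from $B^0$ to $B^1$ that sends members of
$B^0_\xi$ into $B^1_\xi$, for each $\xi$;
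\item $\langle f(v),g(q)\rangle=\langle v,q\rangle$ for all $v\in\dom(f)$ and
$q\in\dom(g)$.
\end{enumerate}
Conditions are ordered by extension in both coordinates.
\end{Definition}

\begin{Claim}\label{centered}
$\PP$ is $\sigma$-centered.
\end{Claim}

\bp Let $F_\xi$ be the countable set of finite partial injections from $B^0_\xi$
to $B^1_\xi$, with the discrete topology. Since $|\Lambda|\le2^{\aleph_0}$, the
Hewitt-Marczewski-Pondiczery theorem gives a countable dense subset
$\{s_n:n\in\omega\}$ of $\prod_{\xi\in\Lambda}F_\xi$. So for each condition
$(f,g)$ there is $n$ such that $g\rest B^0_\xi=s_n(\xi)$ whenever $B^0_\xi$ meets
$\dom(g)$.

Suppose $(f,g_1),\dots,(f,g_k)$ have the same first coordinate and admit the same
$n$. Then $g=g_1\cup\dots\cup g_k$ is a union of finitely many of the maps
$s_n(\xi)$, so it satisfies (2). Clause (3) concerns one $q$ at a time, so
$(f,g)$ is a common extension. There are only countably many pairs $(f,n)$.
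\ep{centered}

\begin{Claim}\label{isodense}
For each $v\in P_0$ and each $q\in B^0$, the conditions $(f,g)$ with
$v\in\dom(f)$ are dense, and so are those with $q\in\dom(g)$. The same holds for
$P_1$, $B^1$, and the ranges.
\end{Claim}

\bp Suppose $v\notin\dom(f)$. The functionals $g(q)$, for $q\in\dom(g)$, are
linearly independent. Hence the set of $v'\in P_1$ satisfying
$\langle v',g(q)\rangle=\langle v,q\rangle$ for all $q\in\dom(g)$ is a coset of a
subspace of finite codimension. This coset is infinite, so we may choose $v'$ in
it outside $\ran(f)$. Extend $f$ linearly by sending $v$ to $v'$. Clause (3) is
preserved by linearity.

Suppose $q\in B^0_\xi\setminus\dom(g)$. The set of $q'\in P_1^*$ satisfying
$\langle f(v),q'\rangle=\langle v,q\rangle$ for all $v\in\dom(f)$ is open and
non-empty. So it contains infinitely many members of $B^1_\xi$. Choose one
outside $\ran(g)$, and send $q$ to it. The statements about ranges follow by
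symmetry. \ep{isodense}

\subsection{Forcing a chain of copies of one pair}\label{s:chain}

We return to the class $\K$ of Section~\ref{s:transfer}. Inside its model of
power $\aleph_1$, choose countable $M\le M'$, both models of $\phi$, with
$M'\setminus M$ infinite. We will force a chain in which each successor step is a
copy of the pair $(M,M')$, attached to the preceding model by a generic
isomorphism. As in \cite{BLS16}, a condition determines a finite piece of the
complete diagram of a model whose elements are arranged in levels. Here the
conditions also record the attaching maps, and this is what keeps the generic
model in $\K$.

\begin{Notation}
Let $X=\omega_1\times\omega$ and $X_\alpha=\alpha\times\omega$. The {\em level}
of $(\alpha,n)$ is $\alpha$.
\end{Notation}

\begin{Definition}\label{forcedef}
A condition in $\QQ$ is a triple $r=(s,u,\langle h_\alpha:\alpha\in u\rangle)$
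such that:
\begin{enumerate}
\item $s\subseteq X$ and $u\subseteq\omega_1\setminus\{0\}$ are finite, $1\in u$,
and the level of each point of $s$ lies in $u\cup\{0\}$;
\item $h_\alpha:s\cap X_{\alpha+1}\to M'$ is injective, and $h_\alpha(x)\in M$ if
and only if $x\in X_\alpha$;
\item if $\alpha<\beta$ are in $u$, then the finite map
$h_\beta\circ h_\alpha^{-1}$ preserves types.
\end{enumerate}
We put $r'\le r$ if $s$, $u$, and each $h_\alpha$ are contained in the
corresponding parts of $r'$. The {\em top map} of $r$ is $h_{\max u}$, which is
defined on all of $s$. We say $r$ is {\em below $\delta$} if $u\subseteq\delta$.
For $\delta>1$, let
$r\rest\delta=(s\cap X_\delta,\,u\cap\delta,\,\langle h_\alpha:\alpha\in
u\cap\delta\rangle)$.
\end{Definition}

Let $\alpha<\beta$ be consecutive members of $u$. Then
$s\cap X_\beta=s\cap X_{\alpha+1}$, and $h_\beta\circ h_\alpha^{-1}$ is a finite
type-preserving map from $M'$ into $M$. It therefore extends to an isomorphism
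$e_\alpha:M'\to M$. We call a choice of such maps $e_\alpha$, for all
$\alpha\in u\setminus\{\max u\}$, a {\em completion} of $r$.

Suppose we have a completion, and we have extended some $h_\alpha$ to a new point
$x$. We {\em push $x$ forward} by setting $h_\beta(x)=e_\alpha(h_\alpha(x))$ at
the next member $\beta$ of $u$, and continuing in the same way up to $\max u$.
This preserves (2) and (3) at the higher levels, because each $e_\alpha$ is an
isomorphism onto $M$.

\begin{Claim}\label{dense}
Each of the following sets is dense in $\QQ$.
\begin{description}
\item[A. Levels.] For $0<\gamma<\omega_1$, the conditions with $\gamma\in u$.
\item[B. Totality.] For $x\in X$, the conditions with $x\in s$.
\item[C. Surjectivity.] For $0<\gamma<\omega_1$ and $m\in M'$, the conditions
with $\gamma\in u$ and $m\in\ran(h_\gamma)$.
\end{description}
\end{Claim}

\bp A. Suppose $\gamma\notin u$. If $\beta$ is the least member of $u$ above
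$\gamma$, put $h_\gamma=h_\beta\rest(s\cap X_\beta)$. If there is no such
$\beta$, let $h_\gamma$ be the top map followed by any isomorphism from $M'$ to
$M$.

B. Let $x\notin s$ have level $\gamma$. If $\gamma>0$, we may assume
$\gamma\in u$, and we let $h_\gamma(x)$ be an unused element of $M'\setminus M$.
If $\gamma=0$, we let $h_1(x)$ be an unused element of $M$. In either case, push
$x$ forward.

C. We may assume $\gamma\in u$ and $m\notin\ran(h_\gamma)$. Fix a completion.
Starting with $m$ at level $\gamma$, do the following as long as the current
element is in $M$ and the current level is not $1$: move to the preceding member
$\alpha$ of $u$, and apply $e_\alpha^{-1}$. We stop at some $\alpha\in u$ with an
element $m'\notin\ran(h_\alpha)$, where either $m'\notin M$, or $m'\in M$ and
$\alpha=1$. Choose $x\notin s$ of level $\alpha$ in the first case, and of level
$0$ in the second. Put $h_\alpha(x)=m'$ and push $x$ forward. Then
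$h_\gamma(x)=m$. \ep{dense}

The next lemma says that the part of a condition above $\delta$ depends only on
the type of the part below $\delta$.

\begin{Lemma}\label{amalg}
Let $r=(s,u,\langle h_\alpha\rangle)$ be a condition with a fixed completion, and
let $\delta\in u$ with $\delta>1$. Let $r'\le r\rest\delta$ be below $\delta$,
with set of points $s'$ and top map $g$. Call $t:s'\to M$ {\em admissible} if $t$
agrees with $h_\delta$ on $s\cap X_\delta$ and $t\circ g^{-1}$ preserves types.
\begin{enumerate}
\item There is an admissible map.
\item There is an embedding $E:M'\to M'$ such that, for every admissible $t$, the
conditions $r$ and $r'$ have a common extension $r^t$ whose top map is
$h_{\max u}\cup(E\circ t)$.
\end{enumerate}
\end{Lemma}

\bp (1) The maps $g$ and $h_\delta$ give the same type to $s\cap X_\delta$, since
both give it the type given by the top map of $r\rest\delta$. So there is an
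isomorphism $e:M'\to M$ such that $e\circ g$ agrees with $h_\delta$ on
$s\cap X_\delta$. Take $t=e\circ g$.

(2) Below $\delta$, use the maps of $r'$. At $\delta$, use $h_\delta\cup t$, and
then push forward the points of $s'\setminus s$. Let $E$ be the composite of the
maps of the completion leading from $\delta$ to $\max u$, or the identity if
$\delta=\max u$. \ep{amalg}

We use the following consequence of Fodor's Lemma twice. Suppose that, for all
sufficiently large limit $\delta<\omega_1$, we are given a condition $r_\delta$
having $\delta$ among its levels. Then $r_\delta\rest\delta$ is constant on a
stationary set. Indeed, $r_\delta\rest\delta$ is below some $\gamma<\delta$, and
there are only countably many conditions below each $\gamma$.

\begin{Claim}\label{ccc}
$\QQ$ has the c.c.c.
\end{Claim}

\bp Given $\aleph_1$ conditions, index them as $r_\delta$ for limit $\delta$. By
Claim~\ref{dense}, we may extend them so that $\delta$ is a level of $r_\delta$.
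Let $r_\delta\rest\delta$ be constant on the stationary set $S$. Choose
$\delta<\delta'$ in $S$ such that $r_\delta$ is below $\delta'$. Then
$r_\delta\le r_{\delta'}\rest\delta'$, so the two conditions are compatible by
Lemma~\ref{amalg}. \ep{ccc}

Let $G\subseteq\QQ$ be generic. By Claim~\ref{dense}, for $0<\alpha<\omega_1$ the
maps $h_\alpha$ occurring in $G$ combine to a bijection
$H_\alpha:X_{\alpha+1}\to M'$ that sends $X_\alpha$ onto $M$. By
Definition~\ref{forcedef}(3), the structures obtained by pulling back $M'$ along
these bijections form an $\LA$-elementary chain. Let $N_G$ be its union, and let
$N_\alpha$ be the substructure with universe $X_\alpha$.

Each pair $(N_\alpha,N_{\alpha+1})$ is isomorphic to $(M,M')$, and the chain is
continuous. As the axioms of an AEC hold for $\K$ in $V[G]$, induction on $\beta$
gives $N_\alpha\le N_\beta$ for $0<\alpha<\beta$. Note also that if $r\in G$,
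then the type in $N_G$ of any tuple of points of $r$ is the type of its image
under the top map of $r$.

\begin{Lemma}\label{generic}
In $V[G]$, every limit type over $N_G$ is constrained.
\end{Lemma}

\bp Suppose that $r_0$ forces $\dot p(\xbar)$ to be a limit type that splits over
every finite tuple. For each limit $\delta$ such that $r_0$ is below $\delta$,
choose $r_\delta\le r_0$ having $\delta$ among its levels, together with a tuple
$\bbar_\delta$ of points of $r_\delta$, such that
$$r_\delta\Vdash\ \dot p\rest X_\delta=\tp(\bbar_\delta/X_\delta).$$
Fix a stationary set $S$ on which $r_\delta\rest\delta$ takes a constant value
$r^*$. Then $r^*\le r_0$. Let $\abar$ enumerate the points of $r^*$.

Since $r^*$ forces that $\dot p$ splits over $\abar$, there are $r'\le r^*$,
tuples $\cbar$ and $\cbar'$ of points of $r'$, and a formula $\psi$ such that
$r'$ forces
$$\tp(\cbar/\abar)=\tp(\cbar'/\abar),\qquad
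\psi(\xbar,\cbar)\in\dot p,\qquad \psi(\xbar,\cbar')\notin\dot p.$$
Choose $\delta\in S$ such that $r'$ is below $\delta$, and apply
Lemma~\ref{amalg} to $r_\delta$ and $r'$. Let $t_1$ be an admissible map. The
tuples $t_1(\cbar)$ and $t_1(\cbar')$ have the same type over $t_1(\abar)$. So
some automorphism $\pi$ of $M$ fixes $t_1(\abar)$ and sends $t_1(\cbar')$ to
$t_1(\cbar)$. Then $t_2=\pi\circ t_1$ is also admissible, and
$t_2(\cbar')=t_1(\cbar)$.

Let $h$ be the top map of $r_\delta$, and let $r^1$ and $r^2$ be the common
extensions of $r_\delta$ and $r'$ given by $t_1$ and $t_2$. The condition $r^1$
forces $N_G\models\psi(\bbar_\delta,\cbar)$, so
$$M'\models\psi\bigl(h(\bbar_\delta),E(t_1(\cbar))\bigr).$$
The condition $r^2$ forces $N_G\models\neg\psi(\bbar_\delta,\cbar')$, so
$$M'\models\neg\psi\bigl(h(\bbar_\delta),E(t_2(\cbar'))\bigr).$$
As $t_2(\cbar')=t_1(\cbar)$, this is a contradiction. \ep{generic}

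\section{Proofs of Theorems~\ref{big} and \ref{sharp}}\label{s:proofs}

\noindent{\bf Proof of Theorem~\ref{big}.}\quad The structural properties of
$\Kd$ are given by Lemma~\ref{basic}. The number of models when
$2^{\aleph_0}<2^{\aleph_1}$ is given by Lemma~\ref{many}(1).

Let $\lambda<\mathfrak p$ be infinite, and take two dual pairs of power
$\lambda$. By Bell's theorem \cite{Bell}, given fewer than $\mathfrak p$ dense
subsets of a $\sigma$-centered forcing, there is a filter meeting all of them. So
by Claim~\ref{centered}, some filter on the forcing $\PP$ of Section~\ref{s:iso}
meets the $\lambda$ dense sets of Claim~\ref{isodense}. The union of its first
coordinates is a linear isomorphism $F:P_0\to P_1$. The union of its second
coordinates is a bijection from $B^0$ to $B^1$, which extends to a linear
isomorphism $F':Q_0\to Q_1$. We have
$\langle F(v),F'(q)\rangle=\langle v,q\rangle$ for all $v\in P_0$ and $q\in B^0$,
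and hence for all $q\in Q_0$. Thus the two dual pairs are isomorphic.

Finally, every model of ZFC has a forcing extension satisfying $MA+\neg CH$, in
which $\aleph_1<\mathfrak p$. It also has one satisfying $CH$, in which
$2^{\aleph_0}<2^{\aleph_1}$. The class $\Kd$ is $\aleph_1$-categorical in the
first and not in the second. \ep{big}

Since $CH$ can be forced without adding reals, the $\aleph_1$-categoricity of
$\Kd$ is not provably equivalent to any statement of second order arithmetic.
Under $MA$ we have $\mathfrak p=2^{\aleph_0}$. Then Lemma~\ref{many} shows that
$\Kd$ is categorical in an uncountable $\lambda$ exactly when
$\lambda<2^{\aleph_0}$. In particular, it is consistent that a tame AEC with
amalgamation is categorical in $\aleph_n$ for every $n\in\omega$, and yet is
Galois stable in none of these cardinals.

\medskip

\noindent{\bf Proof of Theorem~\ref{sharp}.}\quad We use the notation of
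Section~\ref{s:transfer}. By Claim~\ref{ccc} and Lemma~\ref{generic}, the
hypothesis of Theorem~\ref{transfer} holds. Hence every limit type over the model
of $\K$ of power $\aleph_1$ is constrained. We first use the large model to find
a pair all of whose types are constrained.

\begin{Claim}\label{pair}
There are countable models $M\le M'$ of $\phi$ in $\K$, with $M\ne M'$, such that
$\tp(\dbar/M)$ is constrained for every $\dbar$ from $M'$.
\end{Claim}

\bp Let $N^+\in\K$ have size $(2^{\aleph_0})^+$. There are at most $2^{\aleph_0}$
types over any countable set, and a set of size $2^{\aleph_0}$ has
$2^{\aleph_0}$ countable subsets. So a chain of length $\omega_1$ produces
$N^-\le N^+$ of size $2^{\aleph_0}$ such that every type over a countable subset
of $N^-$ that is realized in $N^+$ is realized in $N^-$. Fix
$a\in N^+\setminus N^-$.

Choose increasing chains of countable models $A_\alpha\le N^-$ and
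$B_\alpha\le N^+$, for $\alpha<\omega_1$, such that $a\in B_0$,
$A_\alpha\subseteq B_\alpha$, and $A_{\alpha+1}$ realizes $\tp(\dbar/A_\alpha)$
for every $\dbar$ from $B_\alpha$. Let $N=\bigcup_\alpha A_\alpha$. A realization
of $\tp(a/A_\alpha)$ lies outside $A_\alpha$, so $N$ has power $\aleph_1$. Thus
$N$ satisfies $\phi$, and so do $N^+$ and all the $A_\alpha$ and $B_\alpha$.

For each $\dbar$ from $\bigcup_\alpha B_\alpha$, the type $\tp(\dbar/N)$ is a
limit type over $N$, and is therefore constrained. So we can choose
$\alpha_0<\alpha_1<\cdots$ such that, for every $\dbar$ from $B_{\alpha_n}$,
there is a tuple from $A_{\alpha_{n+1}}$ over which $\tp(\dbar/N)$ does not
split. Put $M=\bigcup_nA_{\alpha_n}$ and $M'=\bigcup_nB_{\alpha_n}$. Then
$M\le M'$ by coherence, and $a\in M'\setminus M$. \ep{pair}

Fix such a pair. For each $\dbar$ from $M'$, fix a tuple $\ebar(\dbar)$ from $M$
over which $\tp(\dbar/M)$ does not split. Build a continuous $\le$-chain
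$\langle M_\alpha:\alpha<\omega_1\rangle$, together with isomorphisms
$g_\alpha:M_{\alpha+1}\to M'$ that send $M_\alpha$ onto $M$. The construction can
be continued at limit stages because the union is a countable model of $\phi$,
and so is isomorphic to $M$. The union $N$ of the whole chain is the model of
$\K$ of power $\aleph_1$. It suffices to show that $N$ realizes only countably
many types over each $M_\alpha$.

Fix $\alpha$, and let $\bbar$ be a tuple from $N$ that is not contained in
$M_\alpha$. Let $\beta\ge\alpha$ be least such that $\bbar$ is from
$M_{\beta+1}$. Put $\dbar=g_\beta(\bbar)$ and
$\abar=g_\beta^{-1}(\ebar(\dbar))$, so that $\abar$ is from $M_\beta$. For
$\cbar$ from $M_\alpha$, the type of $\bbar\cbar$ equals the type of
$\dbar\,g_\beta(\cbar)$. By non-splitting, this is determined by $\dbar$ and the
type of $\ebar(\dbar)\,g_\beta(\cbar)$, which is the type of $\abar\cbar$. Hence
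$$\tp(\bbar/M_\alpha)=\Phi_{\dbar}\bigl(\tp(\abar/M_\alpha)\bigr),$$
where $\Phi_{\dbar}$ is a partial operation on types over $M_\alpha$ that depends
only on $\dbar$. By induction on $\beta$, every type over $M_\alpha$ that is
realized in $N$ arises from a type realized in $M_\alpha$ by finitely many of the
countably many operations $\Phi_{\dbar}$. So there are only countably many such
types. Since $\LA$ includes first order logic, the first assertion follows.

For the second assertion, assume $MA+\neg CH$. Then $\Kd$ is
$\aleph_1$-categorical, has amalgamation, and has a model of size $2^{\aleph_0}$.
But if $N\in\Kd$ has power $\aleph_1$, then the elements of $Q^N$ have pairwise
distinct types over the countable set $P^N$. \ep{sharp}

We close by putting the two theorems in common terms. Say that Galois types in
$\K$ are {\em syntactic} if, whenever $M\subm N$ and $M$ is countable, elements
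of $N$ with the same first order type over $M$ have the same Galois type over
$M$. By Lemma~\ref{basic}, this holds for $\Kd$.

\begin{Corollary}\label{threshold}
Let $\K$ be an analytically presented, $\aleph_1$-categorical AEC with
amalgamation in $\aleph_0$ and syntactic Galois types. If $\K$ has a model of
size $(2^{\aleph_0})^+$, then $\K$ is Galois $\omega$-stable. Under
$MA+\neg CH$, a model of size $2^{\aleph_0}$ does not suffice.
\end{Corollary}

\bp Suppose there are uncountably many Galois types over a countable $M\in\K$.
Amalgamating along a chain of length $\omega_1$, we obtain an extension of $M$ of
power $\aleph_1$ that realizes uncountably many of them. This extension realizes
uncountably many first order types over $M$, contrary to Theorem~\ref{sharp}. The
last sentence is witnessed by $\Kd$. \ep{threshold}

\end{document}
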